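\documentclass[english]{article}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}

\title{On forests and the multihomogeneous B\'ezout bound\\ for minimally rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartzos, Emiris and Schicho used the multihomogeneous B\'ezout (m-B\'ezout) bound to show that
minimally rigid graphs in dimension $d\ge5$, and planar ones in dimension~3, have exponentially
fewer embeddings than B\'ezout's theorem allows. Their proofs rest on the Br\`egman--Minc
inequality and on a theorem about orientations of planar maps.

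We obtain both results from one short argument that needs neither tool. Expanding a minor of the
rigidity matrix splits the graph into $d$ forests, and H\"older's inequality then bounds the
m-B\'ezout number by a power of a one-variable integral. The argument covers Euclidean and
spherical embeddings, does not use planarity, and beats B\'ezout's bound for every $d\ge3$.
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and a simple graph $G=(V,E)$ on $n>d$ vertices. Write
$\langle x,y\rangle=\sum_k x_ky_k$, for complex vectors as well as real ones. Given edge lengths
$\lambda_{u,v}$, an \emph{embedding} of $G$ in $\CC^d$ is a choice of points $(x_u)_{u\in V}$ with
\[
\langle x_u-x_v,\,x_u-x_v\rangle=\lambda_{u,v}^2\qquad\text{for all } uv\in E .
\]
A \emph{spherical} embedding is defined in the same way, with points on
$S^d=\{x\in\CC^{d+1}:\langle x,x\rangle=1\}$.

The \emph{rigidity matrix} of $G$ at $\mathbf p\in(\RR^d)^V$ has a row for each edge and a column
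for each pair $(u,k)$ with $u\in V$ and $1\le k\le d$. Row $uv$ has the entry $p_{u,k}-p_{v,k}$ in
column $(u,k)$, the opposite entry in column $(v,k)$, and zeros elsewhere. The graph is
(generically) \emph{minimally rigid} if $|E|=dn-\binom{d+1}{2}$ and these rows are linearly
independent for generic $\mathbf p$. This agrees with the definition by continuous motions, both
in $\RR^d$ \cite{AR} and on the sphere \cite{Wcone}. For $d=3$ such graphs are called
\emph{Geiringer graphs}.

For generic lengths, which we take to be algebraically independent over $\QQ$, a minimally rigid
graph has finitely many embeddings up to orientation-preserving rigid motions. Their number does
not depend on the lengths (see \cite{DG}, where mirror images are identified). We denote it by
$c(G)$. Everything we say about $c(G)$ holds both in $\CC^d$ and on $S^d$.

\paragraph{Previous work:}
B\'ezout's theorem gives $c(G)=O(2^{dn})$, and neither determinantal varieties \cite{BS} nor mixed
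volumes \cite{ST} lowered the base $2^d$. This was first done by Bartzos, Emiris and Schicho
\cite{BES}. They showed that the m-B\'ezout bound is
\[
O\Bigl(\bigl(2\sqrt{(2d)!}\,/\,d!\bigr)^n\Bigr),
\]
that it is strictly below the B\'ezout bound when $d\ge5$, and that planar Geiringer graphs have
$O(7.1131^n)$ embeddings. For the first two statements they pass to a permanent, apply the
Br\`egman--Minc inequality \cite{Bre}, and use explicit error terms in Stirling's formula. For the
third they invoke a bound of Felsner and Zickfeld on orientations of planar maps \cite{FZ}.

Bartzos, Emiris and Vidunas \cite{BEV} later found smaller bases for all $d\ge2$. They introduce
graphs with hanging edges, eliminate vertices and paths while preserving connectivity, and bound
the cost of each kind of step. Their bounds were improved in turn by Bartzos, Emiris and Tzamos
\cite{BET}.

\paragraph{Our contribution.}
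We prove the three statements of \cite{BES} together, with the smaller base $2\mu_d$, where
\begin{equation}\label{eq:mu}
\mu_d=\frac1{2\pi}\int_0^{2\pi}\bigl|1+e^{i\theta}\bigr|^d\,\mathrm d\theta .
\end{equation}
Like the earlier proofs, we start from the classical m-B\'ezout theorem. Everything that follows it
in those proofs is replaced by Lemmas~\ref{lem:forests} and~\ref{lem:holder}, which take a few
lines each and use only Laplace expansion and H\"older's inequality. There is no case analysis and
nothing to optimize. The separate results of \cite{BES} on testing exactness of the bound are not
treated here.

The ingredients have known sources. The equations come from \cite{ST,ETV}, and the grouping of their
variables, with the resulting formula~\eqref{eq:mB}, is due to \cite{BES}.
Lemma~\ref{lem:forests} is classical. It also follows from Nash-Williams' theorem \cite{NW}, and
the determinant argument is in the manner of White and Whiteley (see \cite{Wunion}). Fourier
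inversion followed by H\"older's inequality is a standard device in Littlewood--Offord theory
\cite{Hal}, \cite[Ch.~7]{TV}. For even $d$, Lemma~\ref{lem:holder} is a special case of the
Hal\'asz-type inequality of Ferber, Jain and Zhao \cite{FJZ}. A finite-field version of its proof
appears in \cite{OS}, where it is attributed to He, Pham and Xu. What we have not found elsewhere
is the observation that this device, applied to the forests of a rigid graph, bounds the number of
embeddings.

Section~\ref{sec:setup} recalls, with proofs, the standard reduction to a coefficient of a
polynomial. Section~\ref{sec:bound} contains the new argument, and a reader who knows
formula~\eqref{eq:mB} can start there. Section~\ref{sec:concl} lists open questions.

\section{Henneberg steps and the algebraic system}\label{sec:setup}

To $d$ points $p_1,\dots,p_d$ we associate the vectors $p_2-p_1,\dots,p_d-p_1$ in the Euclidean
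case, and $p_1,\dots,p_d$ in the spherical case. Call the points \emph{non-degenerate} if the Gram
matrix of these vectors is invertible. The vectors are then a basis of a hyperplane $W$, and the
ambient space is $W\oplus\CC\nu$ for a unit normal $\nu$, unique up to sign.

For generic lengths, any $d$ vertices are non-degenerate in every embedding of a minimally rigid
graph (compare \cite{DNS}). Indeed, consider the vectors of all $\binom n2$ squared distances of
$n$-point configurations. Their Zariski closure is an irreducible variety defined over $\QQ$. Its
dimension is at most $dn-\binom{d+1}2=|E|$, since rigid motions act freely on general
configurations. The vanishing of a Gram determinant cuts out a proper subvariety, also defined over
$\QQ$, and no point of this subvariety has $|E|$ algebraically independent coordinates.

\subsection{Creating a complete subgraph}

The algebraic system needs a complete subgraph $K_d$. If $G$ has none, we create one by
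\emph{Henneberg~1 steps}, each of which adds a vertex joined to $d$ old vertices.

\begin{lemma}\label{lem:H1}
For every minimally rigid graph $G$ there is a minimally rigid graph $G^+$ that contains a $K_d$,
has at most $n+d-2$ vertices, and satisfies $c(G)\le c(G^+)$.
\end{lemma}

\begin{proof}
One step can enlarge any clique of fewer than $d$ vertices by one vertex. Starting from an edge,
we reach a $K_d$ in $d-2$ steps. A step preserves minimal rigidity, because the new rigidity matrix
is block triangular and its new $d\times d$ block is generically invertible.

It remains to see that every embedding extends to the new vertex $x$. Let $p_1,\dots,p_d$ be its
neighbours, translated in the Euclidean case so that $p_1=0$. The constraints on $x$ prescribe a
value $r$ for $\langle x,x\rangle$, and the inner products of $x$ with a basis of $W$. Some
$w\in W$ has these inner products, and $x=w+t\nu$ with $t^2=r-\langle w,w\rangle$ is a solution.
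\end{proof}

\subsection{Sphere equations and their m-B\'ezout bound}

Suppose that $G$ is minimally rigid and contains a $K_d$, and fix a placement of this subgraph with
the given lengths. Any other placement is carried to it by exactly one orientation-preserving rigid
motion: the two Gram matrices agree, and the orientation decides the sign in
$\nu\mapsto\pm\nu'$. So $c(G)$ counts the embeddings that extend the fixed placement.

Let $V'$ and $E'$ be the sets of vertices and edges that do not belong to $K_d$. Then
\[
|V'|=n-d,\qquad |E'|=dn-\tbinom{d+1}2-\tbinom d2=d(n-d).
\]
The \emph{B\'ezout bound} of the $|E'|$ quadratic length equations is $2^{d(n-d)}$. The
\emph{sphere equations} describe the same embeddings:
\begin{equation}\label{eq:sphere}
\langle x_u,x_u\rangle=s_u\quad(u\in V'),\qquad
s_u+s_v-2\langle x_u,x_v\rangle=\lambda_{u,v}^2\quad(uv\in E').
\end{equation}
At a fixed vertex, $x_u$ and $s_u=\langle x_u,x_u\rangle$ are constants. Each $u\in V'$ carries
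$d+1$ unknowns. In the Euclidean case these are $x_u\in\CC^d$ and $s_u$. In the spherical case they
are $x_u\in\CC^{d+1}$, and $s_u=1$.

\begin{theorem}[m-B\'ezout theorem, see \cite{MS}]\label{thm:mB}
Let a complex polynomial system have as many equations as unknowns, and split the unknowns into
groups of sizes $m_1,\dots,m_r$. If equation $i$ has degree at most $a_{i,j}$ in group $j$, then
the number of isolated solutions is at most the coefficient of $X_1^{m_1}\cdots X_r^{m_r}$ in
$\prod_i\bigl(\sum_j a_{i,j}X_j\bigr)$.
\end{theorem}

Take a variable $X_u$ for every $u\in V$, and for a set $F$ of edges put
\[
P_F=\prod_{uv\in F}(X_u+X_v).
\]
Group the unknowns of \eqref{eq:sphere} by vertex. The equation of a vertex $u$ contributes the
factor $2X_u$. The equation of an edge $uv$ contributes $X_u+X_v$, with the variable of a fixed
endpoint omitted. Keeping that variable does not change the coefficient of
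$\prod_{u\in V'}X_u^{d+1}$. Hence
\begin{equation}\label{eq:mB}
c(G)\ \le\ mB(G,K_d)\ :=\ 2^{n-d}\cdot
\Bigl(\text{coefficient of }\prod_{u\in V'}X_u^d\text{ in }P_{E'}\Bigr).
\end{equation}
This is the m-B\'ezout bound of \cite{BES}, where the same number is also expressed through
orientations and through a permanent. We need neither expression.

\section{Estimating m-B\'ezout bounds}\label{sec:bound}

\subsection{Splitting the graph into forests}

\begin{lemma}\label{lem:forests}
The edges of a minimally rigid graph can be partitioned into $d$ forests.
\end{lemma}

\begin{proof}
Take an invertible $|E|\times|E|$ submatrix $M$ of a generic rigidity matrix, and let $C_k$ be the
set of its columns of the form $(u,k)$. Laplace expansion gives
\[
\det M=\sum\pm\prod_{k=1}^d\det M[F_k,C_k],
\]
summed over the partitions $E=F_1\sqcup\dots\sqcup F_d$ with $|F_k|=|C_k|$. Choose a partition whose
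term is nonzero. In the columns of the $k$-th coordinate, row $uv$ of the rigidity matrix is a
multiple of $e_u-e_v$, where $(e_u)$ is the standard basis of $\RR^V$. So the vectors $e_u-e_v$
with $uv\in F_k$ are linearly independent, and $F_k$ contains no cycle.
\end{proof}

\subsection{Bounding coefficients by H\"older's inequality}

\begin{lemma}\label{lem:holder}
If an edge set $F$ is partitioned into forests $F_1,\dots,F_d$, then every coefficient of $P_F$ is
at most $\mu_d^{|F|/d}$.
\end{lemma}

\begin{proof}
Let the $X_u$ be independent uniform random points of the unit circle in $\CC$. For a forest $T$,
\[
\EE\,|P_T|^d=\mu_d^{|T|}.
\]
Indeed, if $u$ is a leaf with neighbour $v$, then $X_u$ occurs only in the factor $|X_u+X_v|^d$.
The mean of this factor over $X_u$ is $\mu_d$, whatever the value of $X_v$. Delete the leaf and
repeat.

The coefficient of a monomial $X^\alpha$ in $P_F$ equals $\EE\,[X^{-\alpha}P_F]$, so it is at most
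$\EE\,|P_F|$. By H\"older's inequality,
\[
\EE\,|P_F|=\EE\prod_{k=1}^d|P_{F_k}|
\ \le\ \prod_{k=1}^d\bigl(\EE\,|P_{F_k}|^d\bigr)^{1/d}=\mu_d^{|F|/d}.\qedhere
\]
\end{proof}

\subsection{Asymptotic upper bounds}

\begin{theorem}\label{thm:main}
Let $G$ be a minimally rigid graph in dimension $d\ge2$ with $n>d$ vertices. For every subgraph
$K_d$ of $G$,
\[
c(G)\le mB(G,K_d)\le(2\mu_d)^{n-d}.
\]
Whether or not $G$ contains a $K_d$, we have $c(G)\le(2\mu_d)^{n-2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forests}, the set $E'\subset E$ splits into $d$ forests. Since $|E'|=d(n-d)$,
Lemma~\ref{lem:holder} bounds the coefficient in \eqref{eq:mB} by $\mu_d^{n-d}$. For the last
statement, apply this to the graph $G^+$ of Lemma~\ref{lem:H1}.
\end{proof}

The bounds of \cite{BES} follow. There, part (ii) below is proved for $d\ge5$, and part (iii) for
planar graphs with the base $7.1131$.

\begin{corollary}\label{cor:BES}
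For minimally rigid graphs on $n>d$ vertices, in $\CC^d$ and on $S^d$, the following hold.
\begin{enumerate}
\item[(i)] With $b_d=2\sqrt{(2d)!}\,/\,d!$, we have $mB(G,K_d)\le b_d^{\,n-d}$ for every choice of
$K_d$, and $c(G)\le b_d^{\,n-2}$ for every $G$.
\item[(ii)] If $d\ge3$, then $mB(G,K_d)$ is strictly smaller than the B\'ezout bound $2^{d(n-d)}$
for every choice of $K_d$.
\item[(iii)] Every Geiringer graph has at most $\bigl(\frac{64}{3\pi}\bigr)^{n-2}<6.7907^{\,n}$
embeddings.
\end{enumerate}
\end{corollary}

\begin{proof}
We estimate $\mu_d$ in Theorem~\ref{thm:main}. By \eqref{eq:mu}, $\mu_{2k}$ is the constant term of
$(1+z)^k(1+z^{-1})^k$, which is $\binom{2k}k$.

(i) The Cauchy--Schwarz inequality gives $\mu_d\le\sqrt{\mu_{2d}}=\sqrt{(2d)!}\,/\,d!$.

(ii) Since $|1+e^{i\theta}|<2$ for $0<\theta<2\pi$, we have $\mu_d<2^{d-2}\mu_2=2^{d-1}$.

(iii) Since $|1+e^{i\theta}|=2|\cos(\theta/2)|$, we have
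$\mu_3=\frac{16}\pi\int_0^{\pi/2}\cos^3t\,\mathrm dt=\frac{32}{3\pi}$.
\end{proof}

In general $\mu_d=\frac{2^{d+1}}\pi\int_0^{\pi/2}\cos^dt\,\mathrm dt$ is a Wallis integral, so
$2\mu_d\sim2^{d+1}\sqrt{2/(\pi d)}$. The base is therefore smaller than B\'ezout's by a factor of
order $d^{1/2}$, where \cite{BES,BEV} gain a factor of order $d^{1/4}$. Table~\ref{tab:bases} shows
the first values. We claim no numerical record for $d\le4$, in view of \cite{BET}.\footnote{As we
recall it, the base in \cite{BET} is $\bigl(2\binom{2d}d\bigr)^{1/2}$, about $3.46$, $6.32$,
$11.83$, $22.45$ for $d=2,3,4,5$. We have not checked this against the published text, and no
proof above depends on it.}

\begin{table}[htp]
\centering
\caption{Approximate bases $b$ in the bounds $c(G)=O(b^n)$.}\label{tab:bases}
\medskip
\begin{tabular}{|l||c|c|c|c|c|c|c|}
\hline
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline\hline
B\'ezout & 4 & 8 & 16 & 32 & 64 & 128 & 256\\
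Permanent \cite{BES} & 4.899 & 8.944 & 16.73 & 31.75 & 60.79 & 117.2 & 226.9\\
Elimination \cite{BEV} & 3.776 & 6.840 & 12.69 & 23.90 & 45.53 & 87.47 & 168.9\\
Theorem~\ref{thm:main} & 4 & 6.791 & 12 & 21.73 & 40 & 74.50 & 140\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and open questions}\label{sec:concl}

To estimate the m-B\'ezout bound we used only the number of edges and their partition into $d$
forests. For even $d$, Lemma~\ref{lem:holder} is sharp if multiple edges are allowed: for a tree
with $t$ edges, each repeated $d$ times, one coefficient equals $\binom d{d/2}^t=\mu_d^t$. Further
progress for even $d$ must therefore use more information, for instance that the graph is simple.
It would be good to have an equally short proof of a base below $4$ for $d=2$.

For odd $d$, the same example gives only $\binom d{\lfloor d/2\rfloor}^t$. We do not know whether
$\mu_d$ can be replaced by $\binom d{\lfloor d/2\rfloor}$ in Lemma~\ref{lem:holder}. If it can, then
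Geiringer graphs have $O(6^n)$ embeddings.

\end{document}
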